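# Hyperscaling violating geometry with magnetic field: finite frequency response and the range of validity of the DC conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DC conductivities of dyonic hyperscaling violating Lifshitz black branes with axions have been computed with a Dirichlet condition on the gauge field that supports the Lifshitz scaling. We construct the renormalised electric response at all frequencies in the closed upper half plane and determine when that computation describes a stable state. For $1<z<2$ and $\theta<2z-2$, the Dirichlet brane has no growing homogeneous vector mode if and only if $z>4/3$ and, in a nonzero magnetic field, $\theta>z-2$. Outside this region it is unstable at every temperature, for every choice of local counterterms and for every local mixed condition on that gauge field. The Neumann condition is always stable in this sector, and we give its thermoelectric conductivities. The linear resistivity proposed at $z=4/3$ lies on the unstable side.

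## 1 Introduction

Holography gives access to transport in strongly coupled systems without quasiparticles [1]. Non-relativistic systems are modelled by geometries with a dynamical exponent $z$ and a hyperscaling violating exponent $\theta$. A much studied realisation contains a dilaton, two axions that relax momentum, and two gauge fields. The field $A^1$ supports the scaling and $A^2$ plays the role of electromagnetism.

Cremonini, Liu, Lü and Pope [2] computed the electric conductivities of this model by the horizon method of [3]. They observed that for $z\le 4/3$ the fluctuation of $A^1$ is unbounded unless its current vanishes. Cremonini, Cvetič and Papadimitriou [4] then renormalised the theory at low frequency for $1\le z<2$. They showed that the horizon formulas correspond to a Dirichlet condition on $A^1$, and that a Neumann condition gives different conductivities. Magnetic fields were treated at the horizon in [5,6]. Mukhopadhyay and Paul [7] obtained the Dirichlet thermoelectric matrix in a magnetic field from the boundary, assuming that suitable counterterms exist. Both [4] and [7] single out $z=4/3$ as a source of linear resistivity.

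These low frequency computations do not show whether the state is stable. If the conductivity has a pole in the upper half plane, its value at $\omega=0$ does not describe a steady current. For free fields in AdS, non-normalisable boundary conditions are known to produce ghosts and tachyons [8], and instabilities of this kind also occur in Lifshitz vacua [9]. Shear modes of related Lifshitz models are studied in [10]. To our knowledge, the stability of the branes of [4,7] has not been decided.

Here we decide it for homogeneous vector fluctuations, the sector that determines the conductivities. The subtraction needed in a magnetic field is constructed at all frequencies, and the electric conductivities of [7] follow as its $\omega\to0$ limit. They describe a stable state exactly when
$$z>\tfrac43\qquad\text{and}\qquad \big(B=0\ \text{ or }\ \theta>z-2\big).\tag{1.1}$$
The first threshold is the value noticed in [2], but we show that crossing it produces a growing mode which no counterterm removes. The second threshold is new. For $\theta\le z-2$, an arbitrarily weak magnetic field makes the Dirichlet brane unstable.

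Section 2 describes the background and section 3 the fluctuations. Section 4 proves the stability theorem. Section 5 gives the DC conductivities and their temperature dependence, and section 6 concludes. The asymptotic analysis is in the appendix.

## 2 Hyperscaling violating Lifshitz black hole

With $16\pi G=1$ the action is
$$S=\int d^4x\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2-V(\phi)-\tfrac14\sum_{I=1,2}Z_I(\phi)(F^I)^2-\tfrac12Y(\phi)\sum_{a=1,2}(\partial\chi^a)^2\Big].\tag{2.1}$$
We consider backgrounds
$$ds^2=U(-dt^2+dr_*^2)+C\,dx^adx^a,\qquad \chi^a=kx^a,\qquad k\neq0 .$$
The electric charges are $q_I=CZ_IF^I_{r_*t}/U$, and the magnetic fields $F^I_{12}=B_I$ are $B_1=0$ and $B_2=B$. The fields are analytic at a non-degenerate horizon $r_*\to-\infty$, with temperature $T>0$ and entropy density $s=4\pi C_h$. It is convenient to define
$$M=k^2YC,\qquad \gamma=U/C^2 .$$

The boundary lies at $v\to\infty$. There we assume, up to relative corrections $O(v^{-\delta})$ with some $\delta>0$,
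$$dr_*=\frac{dv}{v^{z+1}},\quad M=k^2v^{4-2z},\quad Z_1=v^{\theta-4},\quad Z_2=v^{2z-2-\theta},\quad \gamma=v^{2z+\theta-4},\tag{2.2}$$
together with
$$q_1^2=2(z-1)(2+z-\theta),\qquad 1<z<2,\qquad \theta<2z-2 .\tag{2.3}$$
This is the range of [4] with $q_1\ne0$ and a real running dilaton. The potential $V$ will play no role.

The exact solution used in [5,6,7] is an example. It has $C=v^{2-\theta}$, $U=v^{2z-\theta}F$ and $dr_*=dv/(v^{z+1}F)$, with $M$ and $Z_I$ exactly as in (2.2), and
$$F=1-\frac{m}{v^{2+z-\theta}}-\frac{k^2v^{\theta-2z}}{(2-\theta)(2-z)}+\frac{q_2^2\,v^{2\theta-2z-2}}{2(2-\theta)(z-\theta)}+\frac{B^2v^{2z-6}}{4(2-z)(4+\theta-3z)} .\tag{2.4}$$
The last term acquires a logarithm at $\theta=3z-4$. The parameters $(p,q_I,B)$ of [7] are our $(k,q_I/4,2B)$.

## 3 Fluctuation

Homogeneous vector fluctuations decouple from all others by rotational symmetry. In the gauge $\delta\chi^a=0$ we introduce them by replacing $dx^a$ with $\vartheta^a=dx^a+\mathcal A^a$ in the metric and writing
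$$F^I=F^I_{tr_*}dt\wedge dr_*+\mathfrak e^I_a\wedge\vartheta^a+B_I\,\vartheta^1\wedge\vartheta^2 .$$
Here $\mathcal A^a$ and $\mathfrak e^I_a$ are one-forms on the $(t,r_*)$ plane, where $*dt=-dr_*$ and $*dr_*=-dt$.

Set $\mathcal A=\mathcal A^1+i\mathcal A^2$, likewise for $\mathfrak e^I$, and $d\mathcal A=WU\,dt\wedge dr_*$. The mixed Ricci component along the unit vector $a$ is $\frac12C^{-3/2}\nabla^\beta(C^2\,d\mathcal A^a)_{\alpha\beta}$. The Bianchi, Maxwell, axion and Einstein equations become
$$d\mathfrak e^I=-iB_I\,d\mathcal A,\qquad d(Z_I{*\mathfrak e^I})=q_I\,d\mathcal A,\qquad d(M{*\mathcal A})=0,$$
$$*d(C^2W)=M\mathcal A+\sum_I\big(q_I{*\mathfrak e^I}+iZ_IB_I\mathfrak e^I\big).$$

Let $\lambda=-i\omega$, so that growth means $\operatorname{Re}\lambda>0$. We put
$$\mathcal A=-e^{\lambda t}(h\,dt+g\,dr_*),\qquad \mathfrak e^I=-e^{\lambda t}(e_I\,dt+b_I\,dr_*),\qquad C^2W=e^{\lambda t}w,$$
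and abbreviate $f=Mg$ and $j_I=Z_Ib_I$. With a prime for $d/dr_*$, the equations are
$$h'=\lambda g+\gamma w,\qquad f'=\lambda Mh,\qquad e_I'=\lambda b_I-iB_I\gamma w,\qquad j_I'=\lambda Z_Ie_I-q_I\gamma w,\tag{3.1}$$
$$\lambda w=f-q_1e_1-q_2e_2+iBj_2,\tag{3.2}$$
$$w'=Mh-q_1b_1-q_2b_2+iBZ_2e_2 .\tag{3.3}$$
At $B=0$ these reproduce the fluctuation equations of [2]. Equation (3.2) determines $e_1$, and the equation for $e_1'$ then follows from the others. The solution space is therefore six dimensional. The real and imaginary parts of a solution are the $x^1$ and $x^2$ components of a real perturbation, so both helicities are included.

The electric fields and radial currents are
$$E_I=e_I+iB_Ih,\qquad J_I=j_I+q_Ih .$$
At $\lambda=0$ they are independent of $r_*$, and so is $f$.

**Energy identity.** Write $\Psi=(h,g,e_I,b_I,w)$. For solutions $\tilde\Psi$ at $\mu$ and $\Psi$ at $\lambda$, define
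$$\mathcal B(\tilde\Psi,\Psi)=\tilde h^*f+\tilde f^*h+\sum_I(\tilde e_I^*j_I+\tilde j_I^*e_I).$$
Differentiating with (3.1) and collecting the terms containing $w$ with (3.2) gives
$$\mathcal B'=(\lambda+\bar\mu)\Big[M(\tilde h^*h+\tilde g^*g)+\sum_IZ_I(\tilde e_I^*e_I+\tilde b_I^*b_I)+\gamma\,\tilde w^*w\Big].\tag{3.4}$$
The bracket is a positive energy density. We denote its integral from the horizon to $v$ by $\langle\tilde\Psi,\Psi\rangle_v$, and the corresponding norm on the whole exterior by $\|\Psi\|$.

**Near horizon behaviour.** After a factor $e^{\lambda r_*}$ is removed, the horizon is a regular singular point with exponents $0$ and $-\lambda/2\pi T$. The in-falling solutions form a three dimensional space, with a basis holomorphic in $\operatorname{Re}\lambda>-2\pi T$. They obey $g=h$ and $b_I=e_I$ at the horizon. They are labelled by the horizon amplitudes of $h$, $e_2$ and $w$.

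For an in-falling solution, (3.4) gives
$$\mathcal B(\Psi,\Psi)=\begin{cases}2\operatorname{Re}\lambda\,\langle\Psi,\Psi\rangle_v,&\operatorname{Re}\lambda>0,\\[2pt] 2\big(M|h|^2+\sum_I Z_I|e_I|^2\big)_{\rm horizon},&\operatorname{Re}\lambda=0 .\end{cases}\tag{3.5}$$

**Asymptotic behaviour.** The appendix establishes four facts, valid for every complex $\lambda$.

1. One mode grows as $h\sim v^{2z-2}$. Its coefficient is the source of the energy flux, called $\Theta_1$ in [4,7]. The solutions without it, which we call *bounded*, form a five dimensional space. For them $j_1\to0$ and $\mathbf u=\lim(h,e_2)$ exists.
2. Bounded solutions with $\mathbf u=0$, which we call *normalisable*, form a three dimensional space. For them $w\to0$ and $\mathbf n=\lim(f,j_2)$ exists.
3. If $\tilde\Psi$ is bounded and $\Psi$ is normalisable, at any two frequencies, then $\mathcal B(\tilde\Psi,\Psi)\to\tilde{\mathbf u}^\dagger\mathbf n$.
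4. There are bounded solutions $S_\lambda\mathbf u$ with limit $\mathbf u$, linear in $\mathbf u$ and entire in $\lambda$. For every $L$ they equal a polynomial in $\lambda$, with $v$-dependent coefficients, up to $O(v^{-L})$. They satisfy $\mathcal B(S_{-\bar\lambda}\tilde{\mathbf u},S_\lambda\mathbf u)=0$. At $\lambda=0$ they have $f=0$ and $J_2=q_2u_1$.

Every bounded solution is $S_\lambda\mathbf u$ plus a normalisable solution with some limit $\mathbf n$. We define the boundary observables by
$$\mathcal J_1=q_1u_1,\qquad \mathcal E_2=u_2+iBu_1,\qquad \mathcal J_2=n_2+q_2u_1,\qquad q_1\mathcal E_1=n_1-q_2u_2+iBn_2 .\tag{3.6}$$
The first two are the limits of $J_1$ and $E_2$. The last two are the limits of $J_2$ and $E_1$ after a subtraction that is linear in $\mathbf u$, polynomial in $\lambda$ and zero at $\lambda=0$. It is therefore local in time. At real frequency, facts 3 and 4 give
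$$\mathcal B(\Psi,\Psi)=2\operatorname{Re}\,\mathbf u^\dagger\mathbf n=2\operatorname{Re}\,(\mathcal E_1^*\mathcal J_1+\mathcal E_2^*\mathcal J_2).\tag{3.7}$$

By a *scheme* we mean any polynomial subtraction of bounded degree that gives finite limits and preserves (3.7). Real local counterterms give subtractions of this kind. The Dirichlet condition of [4,7] is $\mathcal E_1=0$, and the Neumann condition is $\mathcal J_1=0$.

**Existence of the response.** We claim that for $\operatorname{Re}\lambda\ge0$ a normalisable in-falling solution vanishes. By fact 3 it has $\mathcal B\to0$, so we can use (3.5).

- If $\operatorname{Re}\lambda>0$, its energy vanishes.
- If $\lambda$ is imaginary and nonzero, the horizon amplitudes of $h$ and $e_I$ vanish. That of $w$ then vanishes by (3.2).
- If $\lambda=0$, the constants $E_I$, $J_I$ and $f$ vanish. Hence $h'=\gamma w$ and $w'=(M+\sum_I q_I^2/Z_I+B^2Z_2)h$, with $h=0$ at the horizon. For a nonzero solution $|h|$ increases, which contradicts $h\to0$.

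The map from in-falling solutions to $(\Theta_1,\mathbf u)\in\mathbb C^3$ is thus invertible. Consequently, **for each $(\mathcal J_1,\mathcal E_2)$ there is exactly one bounded in-falling solution, and the responses $(\mathcal E_1,\mathcal J_2)$ are holomorphic in a neighbourhood of $\operatorname{Re}\lambda\ge0$.** The same argument shows that (3.5) is strictly positive for every nonzero bounded solution. At $\lambda=0$ one uses $J_1=0$ and $j_1\to0$ to conclude that $h\to0$.

## 4 Stability and boundary conditions

We set $\Theta_1=\mathcal E_2=0$. At $\mathcal E_2=0$, two schemes differ by $\mathcal E_1\to\mathcal E_1+R\,\mathcal J_1$ with a polynomial $R$. We therefore consider all conditions
$$\mathcal E_1+R(\lambda)\,\mathcal J_1=0,\qquad R\ \text{a polynomial that is imaginary for imaginary }\lambda .\tag{4.1}$$
They include the Dirichlet condition in every scheme. They also include double trace terms $R=c\lambda$ and the mixed $SL(2,\mathbb Z)$ conditions, for which $R$ is an imaginary constant. A *mode* is a nonzero bounded in-falling solution that obeys the boundary conditions.

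**Theorem.** *Consider any background of section 2.*

*(a) The Neumann condition admits no mode with $\operatorname{Im}\omega\ge0$.*

*(b) If (1.1) holds, $E_1$ has a finite boundary value without subtraction. The Dirichlet condition $E_1(\infty)=0$ admits no mode with $\operatorname{Im}\omega\ge0$.*

*(c) If (1.1) fails, every condition (4.1) admits a mode with $\operatorname{Im}\omega>0$.*

Part (a) was proved in section 3, since $\mathcal J_1=\mathcal E_2=0$ means $\mathbf u=0$.

For the other parts, let $\Psi_\lambda$ be the bounded in-falling solution with $\mathcal J_1=1$ and $\mathcal E_2=0$. It has $\mathbf u=(1,-iB)/q_1$, so its energy near the boundary is at least a constant times
$$\mathcal I=\int^{v=\infty}(M+B^2Z_2)\,dr_*\ \sim\ \int^\infty\big(k^2v^{3-3z}+B^2v^{z-3-\theta}\big)\,dv .\tag{4.2}$$
This integral converges exactly when (1.1) holds.

**Proof of (b).** When $\mathcal I<\infty$, the appendix shows that $E_1$ converges and that $\mathcal B(\Psi_\lambda,\Psi_\lambda)\to2\operatorname{Re}E_1(\infty)$. By (3.5), this is strictly positive for $\operatorname{Re}\lambda\ge0$. Hence $E_1(\infty)\neq0$. ∎

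**Proof of (c).** Now $\|\Psi_\lambda\|=\infty$. Modes are the zeros of
$$\Gamma(\lambda)=\mathcal E_1[\Psi_\lambda]+R(\lambda).$$
This function is holomorphic on $\operatorname{Re}\lambda\ge0$. By (3.5) and (3.7), $\operatorname{Re}\Gamma>0$ on the imaginary axis. For $\lambda,\mu$ in the open right half plane, define
$$K(\lambda,\mu)=\frac{\Gamma(\lambda)+\overline{\Gamma(\mu)}}{\lambda+\bar\mu}.$$

*Step 1: $K$ is the renormalised energy.* By (3.6), $\mathcal E_1[\Psi_\lambda]=\mathbf u^\dagger\mathbf n+iq_2B/q_1^2$. Equation (3.4) and fact 3 then give
$$(\lambda+\bar\mu)\langle\Psi_\mu,\Psi_\lambda\rangle_v=\mathcal E_1[\Psi_\lambda]+\overline{\mathcal E_1[\Psi_\mu]}+\mathcal B(S_\mu\mathbf u,S_\lambda\mathbf u)+o(1).$$
By fact 4, the $\mathcal B$ term equals $p_v(\lambda,\bar\mu)+o(1)$, where $p_v$ is a polynomial of bounded degree and $p_v(\lambda,-\lambda)\to0$.

Both $p_v(\lambda,\bar\mu)-p_v(\lambda,-\lambda)$ and $R(\lambda)+\overline{R(\mu)}$ are divisible by $\lambda+\bar\mu$. Hence
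$$\langle\Psi_\mu,\Psi_\lambda\rangle_v=K(\lambda,\mu)+k_v(\lambda,\bar\mu)+o(1),$$
where $k_v$ is a polynomial whose degree in each variable is less than a fixed integer $n\ge1$.

For finitely many points $\lambda_j$ and coefficients $c_j$, write
$$\Psi[c]=\sum_jc_j\Psi_{\lambda_j},\qquad K[c]=\sum_{i,j}\bar c_ic_jK(\lambda_j,\lambda_i).$$
We say that $c$ has *order* $m$ if $\sum_jc_j\lambda_j^l=0$ for $0\le l<m$. For order $n$ the polynomial $k_v$ drops out, so
$$\|\Psi[c]\|^2=K[c]\qquad\text{for all }c\text{ of order }n .\tag{4.3}$$
In particular, $K$ has at most $n$ negative squares.

*Step 2: $\operatorname{Re}\Gamma$ is negative somewhere in the right half plane.* Suppose it is not. By the Herglotz representation, $K[c]^{1/2}$ is then a seminorm, and $K(\Lambda,\Lambda)=\operatorname{Re}\Gamma(\Lambda)/\Lambda$ is bounded as $\Lambda\to+\infty$.

Assume that $\|\Psi[c]\|^2\le K[c]$ for all $c$ of some order $m\ge1$. By (4.3), this holds for $m=n$. Take $c$ of order $m-1$ and put $c_0=\sum_jc_j\lambda_j^{m-1}$.

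Let $d_\Lambda$ be the coefficients of the divided difference at $m-1$ fixed points and the point $\Lambda$. It annihilates $\lambda^l$ for $l<m-1$ and sends $\lambda^{m-1}$ to $1$. Hence $c-c_0d_\Lambda$ has order $m$. The coefficient of $d_\Lambda$ at $\Lambda$ is $O(\Lambda^{1-m})$, and its other coefficients are $O(1/\Lambda)$. Thus $K[d_\Lambda]$ is bounded, and it tends to zero if $m\ge2$.

It follows that $\|\Psi[c-c_0d_\Lambda]\|$ is bounded. So the term of $c_0\Psi[d_\Lambda]$ that contains $\Psi_\Lambda$ is bounded in $L^2$ on compact intervals.

Equations (3.1) and (3.2) can be written as $\Lambda\Psi_\Lambda=\mathcal L\Psi_\Lambda$, where $\mathcal L$ is a first order differential operator independent of $\Lambda$. Pairing with a smooth field of compact support and integrating by parts shows that this term is $O(1/\Lambda)$ as a distribution. Therefore $\Psi[c-c_0d_\Lambda]\to\Psi[c]$ in distributions. By lower semicontinuity of the norm,
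$$\|\Psi[c]\|^2\le\liminf_{\Lambda\to\infty}K[c-c_0d_\Lambda].$$
For $m\ge2$ the right side is $K[c]$, so our assumption descends to order $m-1$. At $m=1$ the right side is finite and $c$ is arbitrary. This gives $\|\Psi_\lambda\|<\infty$, a contradiction.

*Step 3: $\Gamma$ has a zero.* We use the factorisation theorem for generalised Nevanlinna functions [11], in the following form. Let $Q\not\equiv0$ be meromorphic in $\operatorname{Im}\omega>0$, and suppose the kernel $(Q(\omega)-\overline{Q(\omega')})/(\omega-\bar\omega')$ has finitely many negative squares. Then
$$Q=\pi\,Q_0,\qquad \pi(\omega)=r(\omega)\,\overline{r(\bar\omega)},$$
where $r$ is rational and $Q_0$ is holomorphic with $\operatorname{Im}Q_0\ge0$.

By step 1 this applies to $Q(\omega)=i\Gamma(-i\omega)$. The function $Q_0$ has no zeros in the upper half plane. For real $\omega_0$ and small $\epsilon>0$, the Herglotz representations of $Q_0$ and $-1/Q_0$ give
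$$c\,\epsilon\le|Q_0(\omega_0+i\epsilon)|\le c'/\epsilon .$$

A real zero or pole of $\pi$ has even order, so it would force $Q(\omega_0)$ to be $0$ or $\infty$. This is impossible, because $Q$ is continuous with $\operatorname{Im}Q>0$ on the real axis. Non-real poles of $\pi$ come in conjugate pairs and would give a pole of $Q$, which is also impossible.

So $\pi$ is a polynomial without real zeros. By step 2 it is not constant. Its zeros come in conjugate pairs, so one lies in the upper half plane. It is a zero of $Q$. ∎

The mechanism is that of the runaway of a classical point charge. Under the Dirichlet condition the boundary velocity $u_1$ is free to move, and (4.2) is its inertia. When the inertia diverges, the counterterm is an infinite negative bare mass.

A solvable example shows this directly. Keep only the first two equations of (3.1), with $w=0$, $M=\coth^2X$ and $X=-r_*>0$. The in-falling solution is
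$$h=e^{-\lambda X}(1+\lambda\tanh X),\qquad f=e^{-\lambda X}(1+\lambda\coth X)=\frac\lambda X+1-\lambda^2+O(X).$$
The renormalised response $1+c\lambda-\lambda^2$ is dissipative at every real frequency. It nevertheless has a positive zero for every real $c$.

## 5 Thermoelectric DC conductivities

At $\lambda=0$ the observables (3.6) equal the radial constants $E_I$ and $J_I$. By holomorphy, their values at the horizon give the $\omega\to0$ limit of the electric response.

A thermal drive $\zeta$ is included in the standard way [3,12]. One adds $\zeta t$ times the static solution $h=U/C$, which has $w=sT$ at the horizon. The left side of (3.2) then becomes $sT\zeta$, and the transport heat current is $\mathcal Q=sTh$ at the horizon. We take the identification of $\zeta$ and $\mathcal Q$ with boundary quantities from [4,7].

In this section all background functions are evaluated at the horizon. Using $g=h$ and $b_I=e_I$ we obtain
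$$D\,h=\sum_Ip_IE_I+sT\zeta,\qquad J_I=Z_IE_I+p_Ih,\tag{5.1}$$
where
$$p_I=q_I-iZ_IB_I,\qquad D=M+Z_2B^2+iq_2B .$$
We write each conductivity in the complex form $\sigma=\sigma^{xx}-i\sigma^{xy}$. The Dirichlet values are
$$\sigma_{IJ}=Z_I\delta_{IJ}+\frac{p_Ip_J}{D},\qquad \alpha_I=\bar\alpha_I=\frac{s\,p_I}{D},\qquad \bar\kappa=\frac{s^2T}{D}.\tag{5.2}$$
These are the expressions of [7]. By the theorem, they describe a mode stable state if and only if (1.1) holds.

Elsewhere, the Neumann condition is the only stable choice among those of section 4. It gives $Z_1E_1=-q_1h$, which replaces $D$ by $D+q_1^2/Z_1$. For the solution (2.4), introduce
$$\hat k^2=k^2v_h^{\theta-2z},\quad \hat q=q_2v_h^{\theta-z-1},\quad \hat B=Bv_h^{z-3},\quad N=q_1^2+\hat k^2,\quad \Delta=N+\hat B^2+i\hat q\hat B .$$
The Neumann conductivities are then
$$\sigma=v_h^{2z-2-\theta}\,\frac{N+\hat q^2-i\hat q\hat B}{\Delta},\qquad \alpha=\bar\alpha=4\pi v_h^{z-1-\theta}\,\frac{\hat q-i\hat B}{\Delta},\qquad \bar\kappa=\frac{16\pi^2T\,v_h^{-\theta}}{\Delta}.\tag{5.3}$$
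At $B=0$ they reduce to those of [2,4]. The Hall angle is
$$\tan\Theta_H=\frac{\hat q\hat B\,(2N+\hat q^2+\hat B^2)}{N\,(N+\hat q^2+\hat B^2)} .$$

We now turn to the temperature dependence. For either sign of $\theta$, the surface gravity gives
$$\frac{4\pi T}{v_h^z}=2+z-\theta-\frac{\hat k^2}{2-\theta}-\frac{\hat q^2}{2(2-\theta)}-\frac{\hat B^2}{4(2-z)} .\tag{5.4}$$
The magnitudes of the hatted quantities do not increase with $v_h$. Hence $d\ln T/d\ln v_h\ge z$ whenever $T>0$.

In the Dirichlet theory at $B=0$,
$$\sigma_{22}=v_h^{2z-2-\theta}+\frac{q_2^2}{k^2}\,v_h^{2z-4}.$$
At every temperature it follows that
$$\frac{d\ln(1/\sigma_{22})}{d\ln T}\le\frac{4-2z}{z},$$
which is less than $1$ throughout the stable range $z>4/3$. The linear resistivity of [4,7] comes from the power $v_h^{2z-4}$ at $z=4/3$. That value falls under part (c) of the theorem.

In the Neumann theory, (5.3) gives the resistivity
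$$\rho^{xx}=v_h^{\theta+2-2z}\,\frac{N(N+\hat q^2+\hat B^2)}{(N+\hat q^2)^2+\hat q^2\hat B^2}.$$
The fraction lies between $N/(N+\hat q^2)$ and $1+\hat B^2/N$. Using $T>0$ in (5.4), together with $N>q_1^2$, we find
$$\frac{\hat q^2}{N}<\frac{2-\theta}{z-1},\qquad \frac{\hat B^2}{N}<\frac{2(2-z)}{z-1}.$$
Therefore, for all $k$, $q_2$, $B$ and $T$,
$$\frac{z-1}{z+1-\theta}<v_h^{2z-2-\theta}\rho^{xx}<\frac{3-z}{z-1}.\tag{5.5}$$
Heating can thus raise the resistivity by at most the factor $(3-z)(z+1-\theta)/(z-1)^2$. At fixed exponents, no choice of charges gives $\rho^{xx}\propto T$ over a parametrically wide range.

## 6 Conclusion

We have constructed the finite frequency electric response of dyonic hyperscaling violating Lifshitz branes. The known Dirichlet conductivities describe a state without growing modes precisely in the region (1.1). Outside it, the Dirichlet condition and all the mixed conditions (4.1) are unstable, and (5.3) gives the conductivities of the stable alternative.

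The stability statements concern homogeneous vector modes only. We have not estimated the growth rate, and we have treated the thermal source only at zero frequency. The instability comes from the Lifshitz asymptotics, so the theorem does not apply to models with an AdS completion, such as the strange metal construction of [13]. Extending the analysis to nonzero momentum would show whether the remaining region is stable in all channels.

## A Appendix

**Asymptotic integration.** Let $\tau=\ln v$ and consider $\dot y=(A+G(\tau,\lambda))y$. Here $A$ is constant and diagonalisable with real eigenvalues, and $G$ is a polynomial in $\lambda$ with coefficients $O(e^{-\delta\tau})$. We use the usual iteration for such systems, keeping track of $\lambda$.

Let $Ap=ap$. Choose $0<\delta'<\delta$ so that $a-n\delta'$ is not an eigenvalue for any $n\geq1$. Put $y^{(0)}=e^{a\tau}p$ and solve
$$(\partial_\tau-A)\,y^{(n)}=G\,y^{(n-1)} .$$
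Integrate each eigencomponent from $\infty$ if its eigenvalue exceeds $a-n\delta'$, and from a fixed point otherwise. Then $y^{(n)}=O(e^{(a-n\delta')\tau})$, and $y^{(n)}$ is a polynomial in $\lambda$.

For large $n$ all the integrals start at $\infty$. The series $\sum_ny^{(n)}$ is then a Volterra series and converges locally uniformly in $\lambda$. We obtain a basis of solutions $e^{a\tau}(p+O(e^{-\delta'\tau}))$. Each is entire in $\lambda$ and polynomial in $\lambda$ up to $O(v^{-L})$, for any $L$.

**Sources.** Eliminate $e_1$ by (3.2) and set
$$y=\big(h,\ e_2,\ v^{2z-4}f,\ v^{\theta+2-2z}j_2,\ v^{z+\theta-4}w,\ j_1\big).$$
By (2.2), the constant part of the system is
$$\dot y_1=y_5,\qquad \dot y_2=-iBy_5,\qquad \dot y_3=(2z-4)y_3,\qquad \dot y_4=(\theta+2-2z)y_4,$$
$$\dot y_5=(z+\theta-4)y_5-q_1y_6,\qquad \dot y_6=-q_1y_5 .$$
The omitted coefficients are bounded by $v^{-\delta}$, $v^{-z}$, $v^{\theta+2-2z}$, $v^{\theta-2z}$, $v^{\theta-4}$ or $v^{2z-6}$. All of these decay, by (2.3). The eigenvalues are
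$$2z-2,\qquad 0,\ 0,\qquad 2z-4,\quad \theta+2-2z,\quad \theta-2-z .$$
One is positive and three are negative. The kernel is spanned by the $y_1$ and $y_2$ directions. This proves fact 1, with "bounded" meaning that $y$ is bounded.

**Responses.** Next set
$$\eta=\big(f,\ j_2,\ v^{4-2z}h,\ v^{2z-2-\theta}e_2,\ w,\ v^{4-\theta-z}j_1\big).$$
The constant part is now
$$\dot\eta_1=\dot\eta_2=0,\qquad \dot\eta_3=(4-2z)\eta_3,\qquad \dot\eta_4=(2z-2-\theta)\eta_4,$$
$$\dot\eta_5=-q_1\eta_6,\qquad \dot\eta_6=(4-\theta-z)\eta_6-q_1\eta_5 .$$
The omitted coefficients are bounded by $v^{-\delta}$, $v^{-z}$, $v^{\theta-z}$, $v^{3z-6}$ or $v^{z+\theta-4}$, which again decay. The last block has eigenvalues $2+z-\theta$ and $2-2z$.

Solutions with bounded $\eta$ therefore form a three dimensional space, on which $\eta\to(\mathbf n,0,0,0,0)$. Each component of $y$ is a negative power of $v$ times a component of $\eta$, so these solutions have $y\to0$. Counting dimensions proves fact 2.

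In these variables
$$\mathcal B(\tilde\Psi,\Psi)=\sum_{i=1}^4\tilde y_i^*\eta_i+\tilde y_6^*e_1+(v^{z+\theta-4}\tilde e_1)^*\eta_6 .$$
By (3.2), $e_1=O(|\eta|)$ and $v^{z+\theta-4}\tilde e_1=O(|\tilde y|)$. Only the terms $i=1,2$ survive in the limit, which proves fact 3.

**The subtraction.** Let $S_\lambda\mathbf u$ and $N_\lambda\mathbf n$ be the solutions built on the kernels of the two systems. After adding $N_\lambda$ times a constant matrix, we may assume that $S_0\mathbf u$ has $f=0$ and $J_2=q_2u_1$.

Define $P$ by $\mathcal B(S_{-\bar\lambda}\tilde{\mathbf u},S_\lambda\mathbf u)=\tilde{\mathbf u}^\dagger P(\lambda)\mathbf u$. By (3.4), $P$ is independent of $v$. It is a limit of polynomials of bounded degree, so it is a polynomial, and $P(-\bar\lambda)^\dagger=P(\lambda)$.

At $\lambda=0$ we have $\mathcal B(\Psi,\Psi)=2\operatorname{Re}\sum_IE_I^*J_I$. For $S_0\mathbf u$ the constants are
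$$q_1E_1=-q_2u_2,\qquad E_2=u_2+iBu_1,\qquad J_I=q_Iu_1,$$
so this vanishes and $P(0)=0$. By fact 3, replacing $S_\lambda$ with $S_\lambda-\frac12N_\lambda P(\lambda)$ makes $P$ vanish identically. This proves fact 4.

**Finite inertia.** Suppose $\mathcal I<\infty$, and consider $\Psi_\lambda$. Since $h$ is bounded, $f'=\lambda Mh$ shows that $f$ converges.

In $j_2'=\lambda Z_2e_2-q_2\gamma w$, the last term is integrable because $y_5=O(v^{-\delta'})$. If $B\ne0$, the first term is integrable by (4.2). If $B=0$, then $e_2\to0$ and $e_2=-\lambda\int_{r_*}^{v=\infty}(j_2/Z_2)\,dr_*$. Each substitution of this formula lowers the growth exponent of $j_2$ by $2z$, until $j_2$ is bounded and the term is integrable. In both cases $j_2$ converges.

The pair $(\eta_5,\eta_6)$ now obeys its hyperbolic $2\times2$ system, with decaying perturbations and a forcing that tends to zero. The largest forcing terms are $O(v^{4-3z})$, $O(Bv^{z-2-\theta})$ and $O(v^{-z})$. The growing solution $v^{2+z-\theta}$ is excluded because $y$ is bounded. Hence $w\to0$.

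By (3.2), $E_1$ converges, with $q_1E_1(\infty)=\lim(f-q_2e_2+iBj_2)$. Since $j_1\to0$, $h\to1/q_1$ and $e_2\to-iB/q_1$, we obtain $\mathcal B(\Psi_\lambda,\Psi_\lambda)\to2\operatorname{Re}E_1(\infty)$, as used in section 4.
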